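# The complete list of spatially homogeneous Stäckel spacetimes of type (2.1) other than plane waves

Claude

*Autonomous unpublished manuscript*

## Abstract

We classify, up to local isometry and a constant factor, the spatially homogeneous spacetimes whose Hamilton–Jacobi equation separates according to type (2.1). Only plane waves are set aside. No relation is assumed between the homogeneity group and the Killing vectors of the complete set. The list consists of seven classes, four of which do not have three commuting Killing vectors. One of these four is a new family of Petrov type II, so the published classification is incomplete. The published type D model acquires an essential parameter, and four of the six published models turn out to coincide. We integrate the Hamilton–Jacobi and eikonal equations for the new family. We also find all members of the list that solve the Einstein equations with a cosmological constant and radiation of non-negative density.

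## Introduction

Spatially homogeneous spacetimes are the simplest anisotropic cosmological models in any metric theory of gravity. Particles and light in such a model can be followed by quadratures when variables separate in the equation

$$H\equiv g^{ij}p_ip_j=-m^2,\qquad p_i=\partial_iS. \tag{1}$$

The signature is $(+++-)$, and $m=0$ gives the eikonal equation. Spaces with this property are the Stäckel spaces, whose general theory is due to Shapovalov [1]. For type (2.1), in privileged coordinates $(x,u,y,v)=(x^0,x^1,x^2,x^3)$,

$$H=\Delta^{-1}\left[p_x^2+2p_u(fp_y+p_v)+(a_0+a_1)p_y^2+2bp_yp_v+cp_v^2\right]. \tag{2}$$

Here $a_0,b,c$ depend on $x$, while $f,a_1$ depend on $u$, and $\Delta=t_0(x)+t_1(u)>0$. The interval is

$$g=\Delta\left[dx^2+2\,du\,dv-c\,du^2+D^{-1}\big(dy-f\,dv-(b-cf)\,du\big)^2\right], \tag{3}$$

where $D=a_0+a_1-2bf+cf^2>0$. A prime denotes $\partial_x$ and a dot denotes $\partial_u$.

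Osetrin, Osetrin and Filippov listed four spatially homogeneous models A.1–A.4 of this type [2] and two more, B.1 and B.2 [3]. These were later used in modified gravity [4, 5]. They assume that the homogeneity group contains $\partial_y$ and that there are only two commuting Killing vectors. They conclude that all models have Bianchi type III and that A.4 is the only one with $f\neq0$. An earlier classification, summarized in [6], also prescribes the commutation relations, and reports only Petrov types III and N. (See also [7]; our comparison rests on the summary in [6].)

Below we remove these assumptions and prove that the resulting list is complete. Two tools are borrowed. The use of boost-weight-zero curvature components comes from the study of Kundt metrics by Coley, Hervik and Pelavas [8]. The reparametrization (20) is due to Siklos [9]. Plane waves are Stäckel spaces of type (3.1), whose homogeneous models are treated in [10], and we do not consider them.

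## Classes of spatially homogeneous Stäckel spaces of type (2.1)

All statements are local. A space is *spatially homogeneous* if it carries a Lie algebra $\mathfrak h$ of Killing fields whose orbits are spacelike hypersurfaces. This includes the Kantowski–Sachs case.

**Theorem.** *Suppose the metric (3) is not a plane wave. It is spatially homogeneous if and only if, up to a constant factor, it is locally isometric to one of the following models. All parameters are real and $w>0$.*

$$\text{A.1:}\quad H=x^2\left[p_x^2+2p_up_v+u^2p_y^2+2\kappa x\,p_yp_v\right],\qquad\kappa\ne0,$$

$$\text{A.2:}\quad H=x^2\left[p_x^2+2p_up_v+e^{2u}p_y^2-\kappa^2x^2p_v^2\right],\qquad\kappa^2\ne0,1,$$

$$\text{A.4:}\quad H=x^2\left[p_x^2+2p_u(up_y+p_v)+\frac{x^2}{4w^2}\,p_y^2\right],$$

$$\text{A.5:}\quad H=x^2\left[p_x^2+2p_u(u^2p_y+p_v)-\frac{x^2}{w^2}\,p_yp_v\right],$$

$$\text{C.1:}\quad g=dz^2+2e^{-(\lambda_1+\lambda_3)z}du\,dv+e^{-2\lambda_1z}du^2+e^{-2\lambda_2z}\big(dy-\kappa E(z)\,du\big)^2,$$

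$$\text{C.2:}\quad H=2p_u\,\mathbf f\cdot p+\frac{(\dot{\mathbf f}\cdot p)^2}{4w^2}+e^{-2\lambda_0u}p_x^2,$$

$$\text{C.3:}\quad \mathbb R^{1,1}\times S^2 .$$

*In C.1, $E(z)=\int_0^ze^{(\lambda_2-\lambda_1)t}dt$. In C.2, $\mathbf f\cdot p=f^yp_y+f^vp_v$, where $f^y,f^v$ are independent solutions of $\ddot F-(\lambda_1+\lambda_2)\dot F+\lambda_1\lambda_2F=0$.*

*The C-models have three commuting Killing vectors and the A-models do not. The four A-classes are disjoint. The homogeneity algebras of A.1, A.2 and A.5 have Bianchi type III only. Those of A.4 have types III and VI$_{-9}$.*

The labels follow [2], where A.4 appears only with $w=1/2$. The label A.3 is unused because that model is isometric to A.2.

**Sufficiency.** Models C.1 and C.3 take the form (2) directly, with $dx=dz/\sqrt\Delta$ in C.1. Model C.2 does so after a change of $u$ and $u$-dependent shifts of $y,v$. In the table, the listed Killing fields together with $\partial_y$ span an algebra with orbits $T=\text{const}$.

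| Model | Killing fields | $T$ | $g^{ij}T_{,i}T_{,j}$ |
|---|---|---|---|
| A.1 | $x\partial_x+y\partial_y+2v\partial_v,\ \ u\partial_u+y\partial_y-v\partial_v$ | $uv/x^2$ | $4T^2+2T$ |
| A.2 | $x\partial_x+y\partial_y+2v\partial_v,\ \ \partial_u+y\partial_y$ | $v/x^2$ | $4T^2-\kappa^2$ |
| A.4 | $u\partial_u-v\partial_v,\ \ x\partial_x+u\partial_u+v\partial_v+2y\partial_y$ | $uv/x^2$ | $4T^2+2T$ |
| A.4 | $\partial_u+\partial_v+v\partial_y,\ \ x\partial_x+u\partial_u+v\partial_v+2y\partial_y$ | $(v-u)/x$ | $T^2-2$ |
| A.5 | $x\partial_x+2y\partial_y+2v\partial_v,\ \ u\partial_u+y\partial_y-v\partial_v$ | $uv/x^2$ | $4T^2+2T$ |
| C.1 | $\partial_u,\ \ \partial_z+\lambda_1u\partial_u+(\lambda_2y+\kappa u)\partial_y+\lambda_3v\partial_v$ | $ve^{-\lambda_3z}$ | $\lambda_3^2T^2-1$ |
| C.2 | $\partial_x,\ \ \eta$ | $ve^{-\lambda_1u}$ | $\lambda_1^2/(4w^2)-2\lambda_1T$ |

In the last row we choose $f^v=e^{\lambda_1u}$ and write $\dot{\mathbf f}=N\mathbf f$ with a constant matrix $N$. Then $\eta=\partial_u-\lambda_0x\partial_x+(N\mathbf y)\cdot\partial$, where $\mathbf y=(y,v)$. If $\lambda_1=0$, use $\eta+\partial_v$ and $T=v-u$, for which the last column is $-2$.

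In each row the last column is negative on an open set, where the orbits are therefore spacelike. Model C.3 is a Kantowski–Sachs space. The algebras in row C.1 realize all Bianchi types from I to VI$_h$.

The following sections prove necessity and the remaining assertions.

## Consequences of homogeneity

**Transitivity.** The vector $k=\partial_v+f\partial_y$ is null, with $g(k,\cdot)=\Delta\,du$. At each point it is the value of a Killing field, and it is transverse to every spacelike hypersurface. Hence the Killing algebra is transitive. Any two points have isometric neighbourhoods, so we may shrink the domain freely.

**Constant curvature components.** Put $Y=y-fv$, $u=u_0+\delta\bar u$ and $v=\bar v/\delta$. As $\delta\to0$, the metric (3) converges with all derivatives to

$$g_0=dz^2+2A^2d\bar u\,d\bar v+B^2(dY+\dot f\,\bar v\,d\bar u)^2 .$$

Here $A^2=\Delta$, $B^2=\Delta/D$ and $dz=A\,dx$, all taken at $u_0$.

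Use a null frame $(k,n,e_1,e_2)$ with $e_1=\partial_z$ and $e_2=B^{-1}\partial_y$. A curvature component containing $j$ more $k$'s than $n$'s is multiplied by $\delta^{-j}$ in this limit. So the components with $j>0$ vanish, and those with $j=0$ are the components of $g_0$. Define

$$\alpha=A_z/A,\qquad\beta=B_z/B,\qquad w=\frac{\dot f}{2\sqrt{\Delta D}},\qquad\text{so that}\quad w_z=(\beta-2\alpha)w .$$

The slices $z=\text{const}$ of $g_0$ are Heisenberg spaces with sectional curvatures $3w^2$ and $-w^2$. Their principal curvatures are $\alpha,\alpha,\beta$. The Gauss and Riccati equations give

$$K_0=3w^2-\alpha^2,\quad K_1=-\alpha_z-\alpha^2,\quad K_2=-\alpha\beta-w^2,\quad K=-\beta_z-\beta^2. \tag{4}$$

Here $K_0$ belongs to the plane $(k,n)$ and $K$ to the plane $(e_1,e_2)$. The value $K_i$ belongs to planes spanned by $e_i$ and a non-null vector of $(k,n)$.

Since $R_{12}=0$, the Ricci eigenvalues are

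$$R_{11}=2K_1+K,\qquad R_{22}=2K_2+K,\qquad R_{kn}=K_0+K_1+K_2\ \ (\text{twice}).$$

The square of the Weyl component $\Psi_2$ is also an invariant, and $\operatorname{Re}\Psi_2\propto K_0+K-K_1-K_2$. These four combinations are linearly independent. Hence all four quantities (4) are constant.

Differentiate $K_0$ with respect to $z$ and multiply by $\alpha$:

$$\alpha^2(K_1+\alpha^2)=3w^2(K_2+w^2+2\alpha^2).$$

Substituting $\alpha^2=3w^2-K_0$ gives a polynomial equation for $w$ with constant coefficients and leading term $12w^4$. Thus **$w$ and $\alpha$ are constant**.

Since $\alpha=-(1/A)'$ and $\dot\Delta'=0$, there are two possibilities. Either $\alpha=0$ and $\Delta=\Delta(u)$, or, after a shift of $x$ and a constant rescaling, $\Delta=x^{-2}$ and $\alpha=-1$.

If $w\ne0$, then $\beta=2\alpha$, and the Ricci eigenvalues are distinct:

$$R_{11}=-6\alpha^2,\qquad R_{22}=-8\alpha^2-2w^2,\qquad R_{kn}=-4\alpha^2+2w^2. \tag{5}$$

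If $w=0$, a linear change of $y$ makes $f=0$, so $D=a_0+a_1$.

- For $\alpha\neq0$, $\beta$ is constant, so $D$ is a function of $u$ times a power of $x$.
- For $\alpha=0$, we have $K\Delta(u)=a_0''/(2D)-3a_0'^2/(4D^2)$. If both $a_0$ and $a_1$ varied, the right side would be a rational function of $a_1$ with a double pole at $-a_0(x)$. It would then depend on $x$, which is impossible.

So for $w=0$ there are three cases:

- **(i)** $\Delta=x^{-2}$, and $D=D(u)$ or $D=x^{2\gamma}$ with $\gamma\ne0$.
- **(ii)** $\Delta=\Delta(u)$, $K=0$, and $D=D(u)$ or $D=x^{-2}$.
- **(iii)** $\Delta=1$, $K\ne0$, and $D=D(x)$.

**Invariance of the direction of $k$.** If the Weyl tensor is non-zero, $k$ is one of finitely many principal null directions. Killing fields therefore preserve its direction.

If the Weyl tensor vanishes, $k$ is still a null Ricci eigenvector. The same conclusion then holds unless the Ricci tensor has a Lorentzian eigenspace of dimension at least three. In that case the space is either Einstein, or the Codazzi equation for the Schouten tensor makes the remaining unit eigenvector parallel. By (5) we have $w=0$, so $K_0\le0$. The space is then flat, AdS$_4$ or AdS$_3\times\mathbb R$.

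Flat space is a plane wave. The other two are C.1 with $\kappa=0$, $\lambda_1=\lambda_3\neq0$ and $\lambda_2\in\{\lambda_1,0\}$. We discard these three spaces from now on. Every Killing field $\xi$ then preserves the line of $k$ and the foliation $u=\text{const}$, so

$$\xi^u=U(u).$$

## Models A.4 and A.5

Let $w\ne0$ and $\Delta=x^{-2}$, so that $D=\dot f^2x^2/(4w^2)$. Write $\mathbf f=(f,1)$ and let $\mathbf f^\perp=(1,-f)$ be the covector annihilating it. Let $M(x)$ be the quadratic form $a_0p_y^2+2bp_yp_v+cp_v^2$. Then $D=M(\mathbf f^\perp)+a_1$.

The functions $1,f,f^2$ are linearly independent. Differentiating $D$ in $x$ therefore gives

$$M=\frac{x^2}{4w^2}Q+M_0,\qquad Q(\mathbf f^\perp)=\dot f^2,$$

with constant forms $Q$ and $M_0$. The form $M_0+a_1p_y^2$ vanishes on $\mathbf f^\perp$, so it is divisible by $\mathbf f\cdot p$. Any such $u$-dependent term is removed by $u$-dependent shifts of $y$ and $v$.

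A change of $u$ multiplies $\mathbf f$ by a function. We use it to make the Wronskian $\dot f^yf^v-f^y\dot f^v$ equal to 1. Then $\ddot{\mathbf f}=\tau(u)\mathbf f$ and $Q(\mathbf f^\perp)=1$, so

$$Q=(\dot{\mathbf f}\cdot p)^2+2Q_1(\dot{\mathbf f}\cdot p)(\mathbf f\cdot p)+Q_2(\mathbf f\cdot p)^2 .$$

The condition $\dot Q=0$ gives $Q_1=0$, $Q_2=-\tau$ and $\dot\tau=0$. Thus

$$H=x^2\left[p_x^2+2p_u\,\mathbf f\cdot p+\frac{x^2}{4w^2}\Big((\dot{\mathbf f}\cdot p)^2-\tau(\mathbf f\cdot p)^2\Big)\right]. \tag{6}$$

After rescaling $u$ and a linear change of $(y,v)$, three metrics remain:

- $\tau=0$, $\mathbf f=(u,1)$. This is A.4.
- $\tau=1$, $\mathbf f=(e^u,e^{-u})$. This is A.5, with $e^u$ renamed $u$.
- $\tau=-1$, $\mathbf f=(\cos u,\sin u)$.

**Killing algebras.** Put $a=\tau/(4w^2)$ and take the null frame

$$e_1=x\partial_x,\qquad e_2=\frac{x^2}{2w}\dot{\mathbf f}\cdot\partial,\qquad k=x^2\,\mathbf f\cdot\partial,\qquad n=\partial_u-\frac a2k .$$

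Its non-zero brackets are

$$[e_1,k]=2k,\quad[e_1,e_2]=2e_2,\quad[e_1,n]=-ak,\quad[n,k]=2we_2,\quad[n,e_2]=2wak. \tag{7}$$

They are unchanged by $(k,n)\to(-k,-n)$, so $R_{n1}=R_{n2}=0$. By (5), $e_1$ and $e_2$ are Ricci eigenvectors with simple eigenvalues. Every Killing field therefore commutes with them and satisfies

$$[\xi,k]=\dot Uk,\qquad[\xi,n]=-\dot Un .$$

Applying $\xi$ to $[e_1,n]=-ak$ gives $a\dot U=0$. So the Killing algebra has dimension at most 5 for $\tau=0$ and at most 4 otherwise. The following fields attain these bounds.

- For A.4: the Heisenberg ideal $\mathfrak n=\langle\partial_y,\partial_v,\partial_u+v\partial_y\rangle$ and the two fields in its first row of the table.
- For A.5: the ideal $\mathfrak n=\langle\partial_y,\partial_v\rangle$ and the two fields in the table.
- For $\tau=-1$: the ideal $\mathfrak n=\langle\partial_y,\partial_v\rangle$, a dilation and a rotation of the $(y,v)$-plane.

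The algebra $\mathfrak h$ cannot contain $\langle\partial_y,\partial_v\rangle$, whose orbits contain $k$. If $\mathfrak h\cap\mathfrak n$ is a line, then $\mathfrak h$ maps onto the two-dimensional quotient by $\mathfrak n$. That line must be a common eigenline of the quotient. For $\tau=-1$ there is no such line, so this metric is not spatially homogeneous. For A.4 and A.5 every eigenline has non-zero weight, which gives Bianchi type III.

For A.4 the intersection may also be two-dimensional. It is then $\langle\partial_y,\ r_1\partial_v+r_2(\partial_u+v\partial_y)\rangle$, and it is spacelike only if $r_1r_2>0$. Modulo $\mathfrak n$, only the dilation preserves it, with weights in the ratio $2:1$. This gives type VI$_{-9}$.

**Petrov type.** Koszul's formula applied to (7) gives the non-zero derivatives

$$\nabla_1k=k,\quad\nabla_1n=-n,\quad\nabla_2e_1=-2e_2,\quad\nabla_2e_2=2e_1,\quad\nabla_2k=wk,\quad\nabla_2n=-wn,$$

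$$\nabla_ke_1=-k,\quad\nabla_ke_2=wk,\quad\nabla_kn=e_1-we_2,\quad\nabla_nk=e_1+we_2,$$

$$\nabla_ne_1=ak-n,\quad\nabla_ne_2=2wak-wn,\quad\nabla_nn=-ae_1-2wae_2 .$$

Hence

$$R(k,n)e_1=-2we_2,\qquad R(e_1,n)n=-3wa\,e_2. \tag{8}$$

The Ricci tensor does not contribute to these two components. So for A.5 we have $\Psi_2\ne0$ and $\Psi_4\ne0$, while $\Psi_0=\Psi_1=\Psi_3=0$. **Model A.5 has Petrov type II.** It is therefore not among the models of [2, 3, 6], although it satisfies all the assumptions of [2].

By (5), $w$ is determined by ratios of Ricci eigenvalues, so it is an essential parameter of both A.4 and A.5. The scalar curvature is $2w^2-22$. At $w=1/2$ this is the value $-43/2$ found in [2].

**Integration of the Hamilton–Jacobi and eikonal equations for model A.5.** Put $S=\phi_0(x)+\phi_1(u)+py+qv$. Equation (1) becomes

$$2\dot\phi_1(pu^2+q)=r,\qquad x^2\phi_0'^2=\Pi\equiv Cx^4-rx^2-m^2,\qquad C=pq/w^2. \tag{9}$$

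Both quadratures are elementary. For $p,q>0$,

$$\phi_1=\frac r{2\sqrt{pq}}\arctan\big(u\sqrt{p/q}\big),$$

$$\pm2\phi_0=\sqrt\Pi-\frac r{2\sqrt C}\ln\left|2\sqrt{C\Pi}+2Cx^2-r\right|+m\arcsin\frac{rx^2+2m^2}{x^2\sqrt{r^2+4Cm^2}}. \tag{10}$$

Setting $m=0$ gives the eikonal.

## Model C.2

Let $w\ne0$ and $\alpha=0$. Then $\beta=0$, so $D'=0$ and the form $M$ is constant. The same shifts and Wronskian normalization as above give

$$H=2p_u\,\mathbf f\cdot p+\frac{(\dot{\mathbf f}\cdot p)^2}{4w^2}+\frac{p_x^2}{P(u)^2},\qquad\ddot{\mathbf f}=\tau(u)\mathbf f. \tag{11}$$

Put $h=\dot P/P$. The frame $e_1=P^{-1}\partial_x$, $e_2=\dot{\mathbf f}\cdot\partial/(2w)$, $k=\mathbf f\cdot\partial$, $n=\partial_u$ has the non-zero brackets

$$[n,k]=2we_2,\qquad[n,e_2]=\frac\tau{2w}k,\qquad[n,e_1]=-he_1 .$$

The reflection $x\to-x$ and (5) show that $e_1$ is a Ricci eigenvector with a simple eigenvalue. Hence a Killing field satisfies, for some function $\psi$,

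$$[\xi,e_1]=0,\quad[\xi,k]=\dot Uk,\quad[\xi,e_2]=\psi k,\quad[\xi,n]=-\dot Un-\psi e_2 .$$

Applying $\xi$ to the first bracket gives $2w\psi=\ddot U$. The $e_2$-component of the second then gives $\psi=0$. What remains is

$$\ddot U=0,\qquad U\dot\tau+2\dot U\tau=0,\qquad U\dot h+\dot Uh=0. \tag{12}$$

Some Killing field has $U\ne0$, and we may take $U=1$ or $U=u$. In the first case $\tau$ and $h$ are constant. In the second, $\tau\propto u^{-2}$ and $h\propto u^{-1}$. We then pass to the variable $\ln u$, which replaces $\mathbf f$ by $\mathbf f/u$. In both cases we reach the form C.2 with $\dot{\mathbf f}=N\mathbf f$ and $N$ constant. It remains to show that $N$ has real eigenvalues.

If $\tau=h=0$, we take $U=1$, and $N$ is nilpotent. Otherwise (12) fixes $U$ up to a factor. Killing fields with $U=0$ commute with the frame, so they lie in $\mathfrak a=\langle\partial_x,\partial_y,\partial_v\rangle$. The Killing algebra is thus $\mathfrak a\oplus\langle\eta\rangle$, and $\mathfrak h\cap\mathfrak a$ is an $\eta$-invariant plane transverse to $k$. Its annihilator, restricted to the $(y,v)$-plane, is a non-zero real eigencovector of $N$. This proves the claim.

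## Killing fields for $f=0$ and model C.3

Now $k=\partial_v$ is a Killing field. Parallel Killing vectors are proportional with a constant factor, so $[\partial_v,\xi]=\lambda\partial_v$ with $\lambda$ constant. Hence

$$\xi=U(u)\partial_u+X\partial_x+Y\partial_y+(\lambda v+V)\partial_v,$$

where $X,Y,V$ do not depend on $v$. Invariance of $g(k,\cdot)=\Delta\,du$ up to the factor $\lambda$ gives

$$2\sigma(u)\equiv\dot U+\lambda=-\xi(\ln\Delta). \tag{13}$$

We first show that $X_y=0$, apart from one explicit metric. It suffices to show that the direction of $dx$ on the screen $k^\perp/k$ is preserved.

**Case (i).** Equation (13) gives $X=\sigma x$ directly.

**Case (ii).** The field $k$ is covariantly constant and the wave surfaces are flat. With $d\tilde u=\Delta\,du$ and Cartesian coordinates $Z^i$,

$$g=2d\tilde u\,(dv+\mathcal A_idZ^i)+\Phi\,d\tilde u^2+dZ^idZ^i .$$

Put $F=\partial_1\mathcal A_2-\partial_2\mathcal A_1$. The leading curvature components, those with $j=-1$, are given by $\partial_iF$. If they vanish, a $\tilde u$-dependent rotation and a shift of $v$ remove $\mathcal A$. The leading components of $\nabla R$ are then $\partial_i\partial_j\partial_l\Phi$. If these also vanish, the space is a plane wave [11].

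Our space therefore carries a non-zero symmetric screen tensor of rank 1 or 3, which isometries preserve up to a real factor.

Suppose $D=x^{-2}$, so that $\partial_y$ is a rotation. Killing fields tangent to a leaf $u=u_0$ induce a transitive algebra of motions of the wave plane containing a rotation. This must be the full Euclidean algebra. So the isotropy at each point rotates the screen. No non-zero tensor of odd rank is preserved up to a real factor by such rotations, which is a contradiction.

Hence $D=D(u)$. The tensor is a multiple of $b''dx$, or of $c'''dx^3$ when $b''=0$. Thus $X_y=0$, and either $b''\neq0$ or $c'''\ne0$.

**Case (iii).** The Ricci eigenvalues are $0,0,K,K$. The eigenspace of $K$ is invariant under the translations of $u,y,v$ and under the reversal of all three. So it is spanned by $\partial_x$ and a vector $\partial_y+j(x)\partial_v$.

Its orthogonal plane contains a second null vector $n=\partial_u+\nu(x)\partial_y+(\dots)\partial_v$. Put $\theta=g(n,\cdot)$. Then

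$$g=2\,du\,\theta+g_\perp,\qquad g_\perp=dx^2+D^{-1}(dy-\nu\,du)^2 .$$

Killing fields preserve $g_\perp$ and multiply $n$ and $\theta$ by constants.

If $\nu'\ne0$, the tensor $\mathcal L_ng_\perp=2\nu'D^{-1}dx\,(dy-\nu\,du)$ singles out the direction of $dx$. If $\nu'=0$, we make $\nu=0$ and write $\theta=dv+\theta_u(x)du+\theta_y(x)dy$. The direction of $dx$ is again singled out if $\iota_nd\theta=-\theta_u'dx$ is non-zero, or if $F=\sqrt D\,\theta_y'$ is not constant.

The only remaining metric is

$$g=2du\,(dv+F\mathcal A)+g_\perp,\qquad F=\text{const}, \tag{14}$$

where $g_\perp$ has constant curvature $K$ and $d\mathcal A$ is its area form.

For $K=-1$ take $g_\perp=dz^2+e^{-2z}dy^2$ and $\mathcal A=e^{-z}dy$. After linear shifts of $y$ and $v$, this is C.1 with $\lambda_1=\lambda_3=0$ and $\lambda_2=1$.

For $K>0$, $\mathfrak h$ acts transitively on the sphere, so by Levi's theorem it contains a copy of $\mathfrak{so}(3)$. On this copy $\lambda=0$, and $U=0$ because $U$ is affine by (13). Let $\xi_1,\xi_2$ in this copy move a given point of the sphere in independent directions, with $[\xi_1,\xi_2]$ fixing it. Invariance of $\theta$ gives $\theta([\xi_1,\xi_2])=d\theta(\xi_1,\xi_2)$. If $F\ne0$, then $[\xi_1,\xi_2]$ is a non-zero multiple of $k$ at that point, and the orbit is not spacelike. So $F=0$, which is C.3.

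**The Killing equations.** From now on $X_y=0$. Constants in $b$ and $c$ are removed by shifts of $y$ and $v$. The change $v\to v+\ell y$, followed by such shifts, acts as

$$(b,c)\to(b+\ell a_0,\ c+2\ell b+\ell^2a_0). \tag{15}$$

The $xx$, $xy$, $yy$ and $ux$ equations give $X$, $Y$ and the $x$-dependence of $V$. The $uy$ equation makes $V$ quadratic in $y$:

$$X=\sigma x+X_0(u),\qquad Y=\mu(u)y+Y_0(u),$$

$$V=-\tfrac12\dot\sigma x^2-\dot X_0x+\tfrac12V_2y^2+V_1y+V_0 .$$

The $yy$ equation and the $y$-independent parts of the $uy$ and $uu$ equations are

$$\xi(\ln D)=2(\mu-\sigma), \tag{16}$$

$$Xb'+(\dot U-\mu)b=DV_1+\dot Y_0, \tag{17}$$

$$Xc'+2(\dot U-\sigma)c=2bV_1+2\dot V_0-\ddot\sigma x^2-2\ddot X_0x. \tag{18}$$

The $y$-dependent parts are $\dot\mu=-DV_2$, $\dot V_1=-bV_2$ and $\dot V_2=0$. Hence **$\mu$ is constant whenever $b$ or $D$ depends on $x$**. Since a constant $b$ is set to zero, $V_1$ is always constant.

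When $D=D(u)$, write $D=\rho^{-2}$ and $\chi=\ddot\rho/\rho$. Then $\mu=\sigma-U\dot\rho/\rho$, and constancy of $\rho^2\dot\mu$ becomes

$$U\dot\chi+2\dot U\chi=\ddot\sigma. \tag{19}$$

Call $\xi$ *affine* if $\dot X=0$ and its other components are affine in $(u,y,v)$. If the metric does not depend on $u$, equations (13) and (16)–(18) show that $\dot X=0$ already makes $\xi$ affine.

We shall use two changes of coordinates. For $\Delta=x^{-2}$, put

$$\tilde u=\varphi(u),\qquad\tilde x=\sqrt{\dot\varphi}\,x,\qquad\tilde v=v-\frac{\ddot\varphi}{4\dot\varphi}x^2 .$$

This preserves the form $b=b_*x^{-2}$, $c=c_*x^{-2}+c_2x^2$ and the constants $b_*,c_*$. With $\mathcal S$ the Schwarzian derivative,

$$\tilde c_2\dot\varphi^2=c_2-\tfrac12\mathcal S(\varphi),\qquad\tilde\rho^2=\rho^2\dot\varphi. \tag{20}$$

Second, for $Z=\rho y$ and $\hat v=v-\frac12\rho\dot\rho y^2$,

$$2\,du\,dv+\rho^2dy^2=2\,du\,d\hat v+dZ^2+\chi Z^2du^2. \tag{21}$$

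So when $b=0$, the function $\rho$ may be replaced by any solution of $\ddot\rho=\chi\rho$.

## Models A.1 and A.2

By transitivity, for each $u_0$ there is a Killing field $\eta$ with $U(u_0)=0$ and $X\ne0$ at a chosen point.

**Step 1. If $\alpha=0$, then $\Delta$ is constant and every Killing field has constant $X$.**

In case (iii), $\sigma=0$ and $\mu$ is constant, so (16) makes $X$ constant.

In case (ii), (13) gives $\sigma(u_0)=0$ for $\eta$. Then $\mu(u_0)=0$, and we normalize $X=1$ at $u_0$. Put $\ell=-\dot U(u_0)$.

Suppose $b''\ne0$. Equation (17) for $\eta$ reads $b'-\ell b=\text{const}$. So $\ell\ne0$ and $b\propto e^{\ell x}$. For an arbitrary Killing field, (17) then gives $\ell X+\dot U-\mu=0$.

Suppose instead that $b''=0$ and $c'''\ne0$. Three $x$-derivatives of (18) give $Xc''''+(\sigma+2\dot U)c'''=0$. The field $\eta$ gives $c''''=2\ell c'''$, so every Killing field has $2\ell X+\sigma+2\dot U=0$. If $\ell=0$, this and (13) make $\dot U$ constant. Then $\eta$ has $U\equiv\sigma\equiv0$, and the $x^2$ term of (18) forces $X=0$, a contradiction.

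In both subcases $\ell\ne0$, so $\sigma=0$. Therefore $\dot U$, $X$ and $\Delta$ are constant, and $\eta$ has $\dot U\ne0$.

**Step 2. Suppose all Killing fields have $\dot X=0$.**

Then $\sigma$ is constant and $U$ is affine. If $D=D(x)$, the metric is independent of $u$. So let $D=\rho^{-2}$.

If $\eta$ has $\dot U\ne0$, then both $U=1$ and $U=u$ occur. When $b\ne0$, constancy of $\mu$ for both makes $\rho$ constant. When $b=0$, (19) gives $\chi=0$, and (21) lets us take $\rho=1$. Either way the metric is independent of $u$.

If $\eta$ has $U\equiv0$, then $\Delta=x^{-2}$ by Step 1, and we normalize $\sigma=\mu=1$. Equations (17) and (18) give

$$b=\kappa x,\qquad c=c_2x^2-2\kappa V_1x .$$

The linear term of $c$ is removed by (15). The case $\kappa=0$ is treated in Step 4.

Let $\kappa\ne0$. Subtracting a multiple of $\eta$, any Killing field can be given $\sigma=0$. Equations (17) and (18) then say that $U\rho$ is constant, $c_2\dot U=0$ and $V_1=0$. Some such field has $U\neq0$. If $U$ is constant, the metric is independent of $u$. Otherwise we may take $U=u$, $\rho=1/u$ and $c_2=0$, which is **A.1**.

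The same equations show that the Killing algebra of A.1 consists of $\mathfrak n=\langle\partial_y,\partial_v\rangle$ and the two fields in the table. As for A.5, only Bianchi type III occurs.

**Step 3. Suppose some Killing field has $\dot X\ne0$.**

Then $\Delta=x^{-2}$, $X=\sigma x$ and $\dot\sigma\ne0$. If $D=x^{2\gamma}$, then (16) gives $\mu=(1+\gamma)\sigma$, so $\gamma=-1$.

Differentiate (17) in $u$ and use $\ddot U=2\dot\sigma$. This shows that $xb'+2b$ is constant, so $b=b_*x^{-2}$. When $D=x^{-2}$, we remove $b$ by (15). Differentiating (18) in $u$ gives

$$\dot\sigma(xc'+2c)=2\ddot V_0-\dddot\sigma x^2 .$$

Hence $c=c_*x^{-2}+c_2x^2$, and we remove $c_2$ by (20).

If $b_*=c_*=0$, the metric is AdS$_3\times\mathbb R$ or belongs to Step 4. Otherwise the $x^2$ term of (18) gives $\ddot\sigma=0$ for all Killing fields.

Let $D=\rho^{-2}$, and normalize $\eta$ by $\sigma(u_0)=\mu(u_0)=1$. Equation (17) gives $\dot U(u_0)=3$ if $b_*\ne0$. Equation (18) gives $\dot U(u_0)=2$ if $b_*=0$. By (19), $\chi(u_0)=0$ for every $u_0$. So $\rho$ is linear, and the Möbius change $\dot\varphi=\rho^{-2}$ makes $\rho=1$.

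If $b_*\ne0$, then $\sigma=\mu$ is constant, and in the new coordinates all Killing fields are affine. The metrics that remain are

$$\Delta=x^{-2},\qquad b=0,\qquad c=c_*x^{-2}\ne0,\qquad D=1\ \text{ or }\ D=x^{-2}. \tag{22}$$

**Step 4. The metrics $g=x^{-2}(dx^2+2\,du\,dv+\rho^2dy^2)-c_2du^2$.**

Here (18) gives $\ddot\sigma=-2c_2\dot U$. Choose a Killing field with $U>0$ and apply (20) with $\dot\varphi=1/U$:

$$\tilde c_2=c_2U^2+\tfrac12U\ddot U-\tfrac14\dot U^2,\qquad\tilde\rho^2=\rho^2/U. \tag{23}$$

The new $c_2$ is constant, because $\dddot U=-4c_2\dot U$. The chosen field now has $U=1$, so (19) makes $\chi$ constant. Every Killing field then satisfies $(\chi+c_2)\dot U=0$. By (21),

$$g=x^{-2}\left[dx^2+dZ^2+2\,du\,d\hat v+(\chi Z^2-c_2x^2)du^2\right].$$

If $\chi+c_2=0$, this is conformally flat and Einstein (see (26)), hence AdS$_4$. Otherwise $U$ and $\sigma$ are always constant. If $\chi=0$, take $\rho=1$. The metric is then independent of $u$, and all its Killing fields are affine.

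Let $\chi\ne0$. The Killing algebra is spanned by $\partial_u$, the dilation $d=x\partial_x+Z\partial_Z+2\hat v\partial_{\hat v}$, and a Heisenberg ideal $\mathfrak n$. This ideal consists of $\partial_{\hat v}$ and the fields $J\partial_Z-\dot JZ\partial_{\hat v}$ with $\ddot J=\chi J$.

Every two-dimensional subalgebra of $\mathfrak n$ contains the null field $\partial_{\hat v}$. So $\mathfrak h\cap\mathfrak n$ is a line, and $\mathfrak h$ maps onto $\langle\partial_u,d\rangle$. Since $\operatorname{ad}d$ is invertible on $\mathfrak n$, a conjugation puts $d$ in $\mathfrak h$. Decomposing $\mathfrak h$ under $\operatorname{ad}d$ gives

$$\mathfrak h=\langle d,\ \partial_u,\ J\partial_Z-\dot JZ\partial_{\hat v}\rangle,\qquad\dot J/J=\text{const}.$$

Hence $\chi>0$ and the Bianchi type is III.

Now take $\rho=J$ and return to the coordinates $(x,u,y,v)$. The coordinate vector $\partial_u$ is tangent to the orbits and has norm $-c_2$, so $c_2<0$. Rescaling $u$ and $v$ gives $\rho=e^{-u}$ and $c_2=-\kappa^2$. This is **A.2**.

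**Comparison with the published models.** Models A.3 of [2] and B.1, B.2 of [3] all belong to Step 4. In the notation of those papers, apply (23) with the following $U$.

| Model | $U$ | Resulting $\kappa^{-2}=-\tilde\chi/\tilde c_2$ |
|---|---|---|
| A.3 | $\sin_\tau(u+\beta)\cos_\tau(u-\beta)$ | $\lambda^2$ |
| B.1 | $u^2-\alpha^2$ | $\beta^2$ |
| B.2 | $u$ | $4\alpha^2$ |

Each of them is thus locally isometric to A.2. The only exceptions are the degenerate values $\kappa^{-2}=0,1$ and $\cos_\tau2\beta=0$, which fall into C.1.

**The A-classes.** Each A-model has a Killing algebra $\mathfrak n\rtimes\mathbb R^2$ in which the weights on $\mathfrak n$ are pairwise linearly independent. A three-dimensional abelian subalgebra would require a zero weight, or a non-zero element of $\mathbb R^2$ annihilating two weights. So there is none. The four classes are separated by whether $w$ vanishes and by whether the Killing algebra has dimension 4 or 5.

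## Model C.1

Two kinds of metrics are left: the $u$-independent metrics whose Killing fields are all affine, and the metrics (22).

**The metrics (22).** Here (18) gives $\lambda=0$ and $\dddot U=0$. The map $\xi\mapsto U\partial_u$ is a homomorphism onto $\mathfrak{sl}(2,\mathbb R)$ with nilpotent kernel. It has the section

$$\xi_U=U\partial_u+\tfrac12\dot U(x\partial_x+y\partial_y)-\tfrac14\ddot U(x^2+y^2)\partial_v,$$

where the terms containing $y$ are omitted if $D=x^{-2}$.

On $\mathfrak h$ the components $U$ and $X=\dot Ux/2$ take independent values, so the image of $\mathfrak h$ has dimension at least 2. If the image were all of $\mathfrak{sl}(2,\mathbb R)$, the Levi–Malcev theorem would let us conjugate $\mathfrak h$ to contain every $\xi_U$. But for $U=(u-u_0)^2$ the field $\xi_U$ is non-zero and null at $u=u_0$, which is impossible.

So the image is the stabilizer of a point $u_*\neq u_0$ of the projective line. The flow of $\xi_{(u-u_0)^2}$ moves $u_*$ to infinity. After this isometry $\mathfrak h$ consists of affine fields.

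**Affine homogeneity algebras.** In all remaining cases we may thus assume that $\mathfrak h$ is affine. The $\partial_z$-component of each element is constant, and it is non-zero for some $\eta\in\mathfrak h$. Let $\mathfrak h_0$ be the subalgebra on which it vanishes, so $\dim\mathfrak h_0\ge2$.

The elements of $\mathfrak h_0$ are Killing fields of every flat Lorentzian slice $z=\text{const}$. Their linear parts preserve the line of $\partial_v$, so each is a boost, a null rotation or zero.

*If a boost occurs*, use its eigenvectors as coordinate axes. Then $b=c=0$. Equations (13) and (16) for $\eta$ make $\Delta$ and $D$ exponential in $z$. After $v\to v+u/2$ we have C.1 with $\kappa=0$ and $\lambda_1=\lambda_3$.

*If no boost occurs*, the linear parts span at most a line, so $\mathfrak h_0$ contains a non-zero translation. Every non-zero space of translations invariant under a null rotation contains $\partial_v$. Null rotations are therefore excluded too, and $\mathfrak h_0$ is a spacelike plane of translations.

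A linear change of $v$ makes $\mathfrak h_0=\langle\partial_u,\partial_y\rangle$. Since $\eta$ normalizes this plane, we have, modulo translations,

$$\eta=\partial_z+\lambda_1u\partial_u+(\lambda_2y+\kappa u)\partial_y+\lambda_3v\partial_v .$$

The equation $\mathcal L_\eta g=0$ gives

$$\Delta\propto e^{-(\lambda_1+\lambda_3)z},\quad\Delta/D\propto e^{-2\lambda_2z},\quad\Delta c\propto e^{-2\lambda_1z},\quad b_z+(\lambda_1-\lambda_2)b=\kappa. \tag{24}$$

The vector $\partial_u+b\partial_y$ is tangent to the orbits and has norm $-\Delta c$, so $c<0$. We scale the coordinates and shift $y$ by a multiple of $u$ to make $b(0)=0$, redefining $\kappa$. The result is C.1. This completes the proof of the theorem. ∎

## Einstein equations with a cosmological constant and radiation

We use the convention of [2]:

$$R_{ij}-\tfrac12Rg_{ij}=\Lambda g_{ij}+\varepsilon\,l_il_j,\qquad l^il_i=0,\qquad\varepsilon\ge0. \tag{25}$$

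**Corollary.** *Apart from plane waves, and up to scale, the spatially homogeneous Stäckel spaces of type (2.1) that satisfy (25) are exactly A.2 with $\kappa^2>1$ and the Siklos waves*

$$g=x^{-2}\left(dx^2+dy^2+2\,du\,dv+x^Ndu^2\right),\qquad0\le N\le3 .$$

*In all these cases $\Lambda=3$.*

*Proof.* All Ricci eigenvalues must coincide. By (4) and (5), this means $w=0$ and either $\alpha=\beta\ne0$ or $\alpha=K=0$. Only A.1, A.2 and C.1 with $2\lambda_2=\lambda_1+\lambda_3$ remain. Since $k$ is a Ricci eigenvector, $l$ is parallel to $k$ when $\varepsilon\neq0$.

Put $\omega=dy-b\,du$ and $\hat g=dx^2+2\,du\,dv-c\,du^2+\rho^2\omega^2$. The Kaluza–Klein formulas along $\partial_y$ give

$$\operatorname{Ric}(\hat g)=\left(\tfrac12c''-\tfrac12\rho^2b'^2-\chi\right)du^2+\rho^2b''\,du\,\omega .$$

For $g=x^{-2}\hat g$, the conformal transformation law gives

$$\operatorname{Ric}(g)+3g=\left(\tfrac12c''-\frac{c'}x-\tfrac12\rho^2b'^2-\chi\right)du^2+\rho^2\left(b''-\frac{2b'}x\right)du\,\omega. \tag{26}$$

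The last term must vanish, and the coefficient of $du^2$ must be non-negative. Model A.1 fails the first condition. For A.2 the coefficient is $\kappa^2-1$.

For C.1 with $\lambda_2=0$ we have $g=\hat g$. The coefficient is $-(2\lambda_1^2+\kappa^2/2)e^{-2\lambda_1z}$, which is negative unless the space is flat.

For C.1 with $\lambda_2\neq0$, scale to $\lambda_2=1$ and put $x=e^z$, $N=2-2\lambda_1$. Then $c=-x^N$ and $b'=\kappa x^{-\lambda_1}$. The two conditions become

$$\kappa(N-6)=0,\qquad N(3-N)\ge\kappa^2 .$$

Together they give $\kappa=0$ and $0\le N\le3$. ∎

These solutions are themselves known [2, 9, 11]. The value $N=0$ gives AdS$_4$ and $N=3$ gives the Kaigorodov space. The new statement is that there are no others.

## Conclusion

Plane waves aside, the spatially homogeneous Stäckel spaces of type (2.1) form seven classes, whatever the position of the homogeneity group relative to the complete set.

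Within the setting of [2, 3], the correct list is A.1, A.2, A.4 and A.5. The family A.5 has Petrov type II and is missing from the earlier lists. Model A.4 has a free parameter and also admits a Bianchi VI$_{-9}$ foliation. Models A.3, B.1 and B.2 are A.2 in other coordinates.

Allowing three commuting Killing vectors adds the classes C.1–C.3. They include every Bianchi type from I to VI$_h$ and one Kantowski–Sachs space. For these classes we claim the completeness of the list, not the novelty of each metric, and we have not listed every homogeneity algebra of each member. The classification uses no field equations, so it applies in any metric theory of gravity.

## List of references

1. V. N. Shapovalov, Stäckel spaces, Sib. Math. J. 20 (1979) 790.
2. E. Osetrin, K. Osetrin, A. Filippov, Spatially homogeneous models of Stäckel spacetimes of type (2.1), arXiv:2003.11020.
3. K. Osetrin, E. Osetrin, A. Filippov, Spatially homogeneous conformal Stäckel spacetimes of type (3.1), arXiv:2003.10141.
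4. K. Osetrin, A. Filippov, E. Osetrin, Wave-like spatially homogeneous models of Stäckel spacetimes (2.1) type in the scalar-tensor theory of gravity, arXiv:2006.01373.
5. K. Osetrin, E. Osetrin, A. Filippov, Exact models of pure radiation in R² gravity for spatially homogeneous wave-like Shapovalov spacetimes type II, J. Math. Phys. 62 (2021) 092501.
6. V. V. Obukhov, K. E. Osetrin, Variables separation in gravity, arXiv:gr-qc/0502033.
7. K. E. Osetrin, V. V. Obukhov, A. E. Filippov, Homogeneous spacetimes and separation of variables in the Hamilton–Jacobi equation, J. Phys. A 39 (2006) 6641.
8. A. Coley, S. Hervik, N. Pelavas, On spacetimes with constant scalar invariants, arXiv:gr-qc/0509113; Lorentzian spacetimes with constant curvature invariants in four dimensions, arXiv:0904.4877.
9. S. T. C. Siklos, Lobatchevski plane gravitational waves, in *Galaxies, Axisymmetric Systems and Relativity*, Cambridge University Press, 1985.
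10. V. V. Obukhov, K. E. Osetrin, A. E. Filippov, Metrics of homogeneous spaces admitting (3.1)-type complete sets, Russ. Phys. J. 45 (2002) 42.
11. H. Stephani, D. Kramer, M. MacCallum, C. Hoenselaers, E. Herlt, *Exact Solutions of Einstein's Field Equations*, 2nd ed., Cambridge University Press, 2003.
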